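\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{introcor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\ol{\overline}
\DeclareMathOperator{\dv}{div}

\title{A short proof of a footnote to a theorem of Kawamata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth variety of log-Kodaira dimension $0$ whose log-irregularity equals its dimension, the quasi-Albanese map is birational (Kawamata) and proper in codimension $1$ (Mendes Lopes, Pardini and Tirabassi, with Fujino). We deduce the second statement from the first by an elementary argument: the Weierstrass $\wp$-function of an omitted divisor would be a nonconstant ratio of two logarithmic pluricanonical forms.
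\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a smooth complex algebraic variety. By the theorems of Nagata and Hironaka we can write $V=X\setminus D$, with $X$ smooth and complete and $D$ a reduced divisor with simple normal crossings. We are concerned with two invariants of $V$, both independent of the pair $(X,D)$:
\begin{itemize}[label=-]
\item its \emph{log-Kodaira dimension} $\ol\kappa(V):=\kappa(X,K_X+D)$;
\item its \emph{log-irregularity} $\ol q(V):=h^0(X,\Omega^1_X(\log D))$.
\end{itemize}
Integration of logarithmic $1$-forms defines the \emph{quasi-Albanese morphism} $a_V\colon V\to A(V)$, whose target is a quasi-abelian variety of dimension $\ol q(V)$. As in \cite{MPT} and \cite{FMPT}, the starting point is the following result.

\begin{thm*}[{Kawamata, \cite[Theorem 28 and Corollary 29]{Ka81}}]
If $V$ is a smooth complex algebraic variety with $\ol\kappa(V)=0$ and $\ol q(V)=\dim V$, then $a_V$ is birational.
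\end{thm*}

Iitaka conjectured that in this situation $a_V$ is also proper in codimension $1$. This is Theorem A of Mendes Lopes, Pardini and Tirabassi \cite{MPT}. The purpose of this note is to give a short proof of it, in the slightly sharper form found in \cite[\S 3]{CDY} and \cite[Theorem 1.3]{Fu}.

\begin{thm}\label{thm:main}
Let $V$ be a smooth complex algebraic variety of dimension $n$ such that $\ol\kappa(V)=0$ and $\ol q(V)=n$. Then $A(V)$ has a closed subset $Z$ of codimension at least $2$ for which
\[
a_V\colon V\setminus a_V^{-1}(Z)\longrightarrow A(V)\setminus Z
\]
is an isomorphism, and in particular is proper.
\end{thm}

The characterization of algebraic tori given in \cite{MPT} follows at once.

\begin{introcor}\label{cor:torus}
Up to isomorphism, $\Gm^n$ is the only smooth complex affine variety of dimension $n$ with $\ol\kappa=0$ and $\ol q=n$.
\end{introcor}

Our model is an elliptic curve minus its origin. This curve has $\ol\kappa>0$ because $dz^{2}$ and $\wp(z)\,dz^{2}$ are both logarithmic bicanonical forms. In general, a divisor of $A(V)$ omitted by $a_V$ is cut out by a theta function $\theta$, and we put $\wp=-\partial^2\log\theta$ for a suitable invariant vector field $\partial$. Where the invariant $n$-form $\omega$ generates $K_X+D$, the field $\partial$ is regular and tangent to $D$, so $\wp$ has no poles. Hence $\omega^m$ and $\wp\,\omega^m$ are independent sections of $m(K_X+D)$ for large $m$. This is the whole proof.

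Several other proofs are known. The one in \cite{MPT}, as corrected in \cite[\S 3]{FMPT}, starts from an equivariant compactification of $A(V)$. It uses a resolution theorem of Molina-Samper to separate the omitted divisor from the log canonical centers. The proof in \cite[\S 2]{FMPT} combines a discrepancy computation with Kawamata's subadditivity theorem for morphisms of relative dimension one \cite{Ka78}. Both have two cases, according to whether the divisor dominates the compact part of $A(V)$. Cadorel, Deng and Yamanoi \cite[\S 3]{CDY} reduce the statement to the case of an open subset of a quasi-abelian variety, which they quote from \cite[Propositions 5.6.21 and 5.6.22]{NW}. Baudin and Tirabassi \cite{BT} use generic vanishing and direct images of logarithmic canonical sheaves to prove a stronger, effective theorem, which includes birationality for varieties of maximal Albanese dimension.

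The argument below needs no compactification of $A(V)$, no blow-ups of $X$, no subadditivity and no division into cases, and it does not assume the case of open subsets. Besides Kawamata's theorem and the construction of $a_V$, it relies on two classical facts: Zariski's main theorem, and the existence of a theta function with given divisor on an abelian variety.

Some ingredients are borrowed. The plan of showing that a multiple of the logarithmic ramification divisor moves is that of \cite{MPT}, and the exceptional locus is removed at the outset as in \cite{CDY}. Theta functions on quasi-abelian varieties, and their second logarithmic derivatives along invariant vector fields, were used to study entire curves by Noguchi \cite[Lemma (2.1) and formula (2.4)]{No}, following Siu and Yeung \cite{SY}. What we add is the observation that the poles of such a derivative on $X$ lie on the logarithmic ramification divisor.

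\medskip
\noindent{\bf Notation.}
Varieties are complex, irreducible and separated. A divisor and its support are denoted by the same letter. We use the Euclidean topology when speaking of holomorphic or meromorphic functions near a point. The derivative of a function $h$ along a vector field $\partial$ is written $\partial h$.

\section{Preliminaries}

This section contains two lemmas. The first is a local criterion for a second logarithmic derivative to be holomorphic. The second constructs the function to which the criterion will be applied.

\subsection{Logarithmic derivatives}
Let $X$ be a smooth variety of dimension $n$ and let $D\subset X$ be a simple normal crossing divisor.

\begin{lm}\label{lm:local}
Let $\omega_1,\dots,\omega_n$ be a basis of $\Omega^1_X(\log D)$ near a point $x\in X$, and let $\partial$ be a rational vector field such that the functions $\omega_i(\partial)$ are constant. Let $\theta$ be a meromorphic function near $x$ with no zeros or poles outside $D$. Then $\partial(\partial\theta/\theta)$ is holomorphic near $x$.
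\end{lm}

\begin{proof}
Near $x$ every logarithmic $1$-form $\alpha$ is a combination of the $\omega_i$ with holomorphic coefficients, so $\alpha(\partial)$ is holomorphic. Let $z_1,\dots,z_k$, with $k\ge0$, be local equations of the components of $D$ through $x$. Then $\theta=v\,z_1^{m_1}\cdots z_k^{m_k}$, with $v$ a unit and $m_j\in\mathbb Z$, and so the form
\[
\frac{d\theta}{\theta}=\frac{dv}{v}+\sum_j m_j\frac{dz_j}{z_j}
\]
is logarithmic. Taking $\alpha=d\theta/\theta$ shows that $h:=\partial\theta/\theta$ is holomorphic. Taking $\alpha=dh$ shows that $\partial h$ is holomorphic.
\end{proof}

\subsection{Quasi-abelian varieties and their $\wp$-functions}
A \emph{quasi-abelian variety} is a connected commutative algebraic group $G$ that fits in an exact sequence
\[
1\longrightarrow\Gm^r\longrightarrow G\overset{\pi}{\longrightarrow}A\longrightarrow 0,
\]
where $A=\C^g/\Lambda$ is an abelian variety, the \emph{compact part} of $G$. Like every principal $\Gm^r$-bundle, $\pi$ is locally trivial in the Zariski topology.

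A \emph{theta function} for $A$ is a nonzero meromorphic function $\vartheta$ on $\C^g$ such that
\begin{equation}\label{eq:theta}
\vartheta(z+\lambda)=e^{\ell_\lambda(z)}\,\vartheta(z)\qquad\text{for all }\lambda\in\Lambda,
\end{equation}
where each $\ell_\lambda$ is a polynomial of degree at most $1$. We regard it as a multivalued function on $A$. By the Appell--Humbert theorem, every divisor on $A$ is the divisor of a theta function \cite[\S\S 2--3]{Mu}. Part (a) below is a version of \cite[Lemma (2.1)]{No}.

\begin{lm}\label{lm:wp}
Let $H\subset G$ be a prime divisor.
\begin{itemize}
\item[(a)] There are a rational function $u$ on $G$ and a theta function $\vartheta$ for $A$ such that every local branch of $\theta:=u\cdot\pi^*\vartheta$ is a local equation of $H$.
\item[(b)] There is an invariant vector field $\partial$ on $G$ such that $\wp:=-\partial(\partial\theta/\theta)$ is a nonconstant rational function on $G$.
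\end{itemize}
\end{lm}

\begin{proof}
(a) The generic fibre of $\pi$ is the spectrum of the factorial ring $\C(A)[t_1^{\pm1},\dots,t_r^{\pm1}]$. So there is a nonzero rational function $u$ such that no component of $H-\dv(u)$ dominates $A$. Since $\pi$ is smooth with irreducible fibres, this means that $H-\dv(u)=\pi^*B$ for a divisor $B$ on $A$. Take $\vartheta$ with divisor $B$.

(b) Choose a smooth point $y$ of $H$ and an invariant vector field $\partial$ that is not tangent to $H$ at $y$. It projects to a constant vector field $\partial_A$ on $A$, and
\[
-\wp=\partial\Bigl(\frac{\partial u}{u}\Bigr)+\pi^*\Bigl(\partial_A\Bigl(\frac{\partial_A\vartheta}{\vartheta}\Bigr)\Bigr).
\]
As $\partial_A^2\ell_\lambda=0$, equation \eqref{eq:theta} shows that $\partial_A(\partial_A\vartheta/\vartheta)$ is $\Lambda$-periodic. It is therefore a meromorphic, hence rational, function on $A$, and so $\wp$ is rational. Finally,
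\[
\wp=\frac{(\partial\theta)^2-\theta\,\partial^2\theta}{\theta^2}
\]
has a pole at $y$, because $\theta(y)=0$ and $\partial\theta(y)\neq0$.
\end{proof}

\subsubsection{The quasi-Albanese map}\label{sub:alb}
Let $V=X\setminus D$ be as in the Introduction and let $G=A(V)$. We need two properties that come with the construction of $a_V$ (see \cite{Ii} or \cite[\S 3]{Fu}). First, $a_V^*$ identifies the space of invariant $1$-forms on $G$ with $H^0(X,\Omega^1_X(\log D))$. Second, $\pi\circ a_V$ extends to a morphism $p\colon X\to A$, namely the Albanese map of $X$.

\section{Proof of Theorem \ref{thm:main}}

Write $V=X\setminus D$ as above and set $G:=A(V)$. By Kawamata's theorem $a_V$ is birational, so rational functions and rational vector fields on $G$ may be viewed on $X$. Let $\omega_1,\dots,\omega_n\in H^0(X,\Omega^1_X(\log D))$ be the pull-backs of a basis of the invariant $1$-forms on $G$. Then
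\[
\omega:=\omega_1\wedge\dots\wedge\omega_n
\]
is a nonzero section of $K_X+D$. Let $R\in|K_X+D|$ be its divisor of zeros, the \emph{logarithmic ramification divisor}.

\subsection{The set $Z$}
The open set $U:=V\setminus R$ is the locus where $a_V$ is \'etale. By Zariski's main theorem, the \'etale birational morphism $a_V|_U$ is an open immersion. Put
\[
Z:=G\setminus a_V(U),
\]
and let $\sigma\colon G\setminus Z\to U$ be the inverse of $a_V|_U$. The morphism $\sigma\circ a_V$ is defined on $a_V^{-1}(G\setminus Z)$ and is the identity on the dense subset $U$, hence everywhere. Thus $a_V^{-1}(G\setminus Z)=U$, and $a_V$ is an isomorphism over $G\setminus Z$. It remains to show that $Z$ contains no divisor.

\subsection{Conclusion of the proof}\label{sub:end}
Suppose that $Z$ contains a prime divisor $H$, and take $\theta$, $\partial$ and $\wp$ as in Lemma \ref{lm:wp}. The hypotheses of Lemma \ref{lm:local} hold at every point $x\in X\setminus R$:
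\begin{itemize}[label=-]
\item the $\omega_i$ are a basis of $\Omega^1_X(\log D)$ near $x$, by the definition of $R$;
\item the $\omega_i(\partial)$ are constant, because the forms and the vector field are invariant on $G$;
\item a local lift of the dominant morphism $p$ to $\C^g$ gives a branch of $\theta=u\cdot p^*\vartheta$ that is meromorphic near $x$;
\item this branch has no zeros or poles outside $D$, because the points near $x$ and outside $D$ belong to $U$, and $a_V(U)\cap H=\emptyset$.
\end{itemize}
So all the poles of $\wp$ on $X$ lie on $R$. For $m$ large, $\omega^{m}$ and $\wp\,\omega^{m}$ are then sections of $m(K_X+D)$. They are linearly independent because $\wp$ is not constant. This contradicts $\ol\kappa(V)=0$, and Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:torus}]
The compactification $\Gm^n\subset\mathbb P^n$ has trivial logarithmic cotangent bundle, so $\Gm^n$ has the stated invariants. Conversely, let $V$ be affine with these invariants. Regular functions on $G\setminus Z$ extend across $Z$, so $\sigma$ extends to a morphism $G\to V$. By density this morphism is inverse to $a_V$. Hence $G\cong V$ is an affine group. Its quotient $A$ is then both affine and complete, so $A$ is a point and $G=\Gm^n$.
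\end{proof}

\begin{rem}
Although Theorem \ref{thm:main} does not require it, one can take $m=2$ in \S\ref{sub:end}. Choose the $\omega_i$ so that $\omega_1(\partial)=1$ and $\omega_i(\partial)=0$ for $i>1$, and set $\eta:=\omega_2\wedge\dots\wedge\omega_n$. We work near a general point of a component $\Gamma=\{t=0\}$ of $R$, of multiplicity $s$. There $t^{-s}\omega$ generates $K_X+D$, and the vector field $\delta:=t^s\partial$ satisfies
\[
dh\wedge\eta=(\delta h)\,t^{-s}\omega
\]
for every function $h$. So $\delta$ is holomorphic.

Moreover $(dt/t)\wedge\eta$ is a regular section of $K_X+D$. This is clear if $\Gamma\subseteq D$. Otherwise the birational morphism $a_V$ contracts $\Gamma\cap V$, so $\eta$ restricts to zero on $\Gamma$ and $t$ divides $dt\wedge\eta$. Hence $\delta t/t$ is holomorphic. Since $\theta$ is a unit times a power of $t$, the function $\zeta:=\delta\theta/\theta$ is holomorphic too, and so is
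\[
-t^{2s}\wp=t^s\,\delta(t^{-s}\zeta)=\delta\zeta-s\,\zeta\,\frac{\delta t}{t}.
\]
Thus $\wp\,\omega^2$ is a section of $2(K_X+D)$. The conclusion of Theorem \ref{thm:main} therefore holds whenever $a_V$ is birational and $h^0(X,2(K_X+D))=1$. This recovers the birational case of the first main theorem of \cite{BT}.
\end{rem}

\end{document}
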